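# Rectification of operad algebras by adjoining constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Haugseng's theorem that strict algebras over an admissible Σ-cofibrant operad present the ∞-category of algebras over the associated enriched ∞-operad. The known proofs rest on a cell-by-cell analysis of cofibrant algebras and cofibrant diagrams of algebras. We replace that analysis by one lifting argument, repeated countably many times. No cofibrant generation or smallness hypothesis is needed.

## 1. The theorem

Let $\mathbf V$ be a symmetric monoidal model category. Model categories are bicomplete and have functorial factorizations.

Fix a *subcategory of flat objects* $\mathbf V^\flat$. This is a full subcategory that contains the unit and the cofibrant objects, is closed under $\otimes$, and on which $\otimes$ preserves weak equivalences. If the unit is cofibrant, one may take the cofibrant objects. The localization
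$$\gamma\colon \mathbf V\to\mathcal V=\mathbf V[W^{-1}]\simeq \mathbf V^\flat[W^{-1}]$$
is symmetric monoidal on $\mathbf V^\flat$ [HA, 4.1.7.4].

For a small category $J$, a *trivial fibration* in $\mathbf V^J$ means an objectwise trivial fibration. A *cofibration* in $\mathbf V^J$ means a map with the left lifting property against these. These are the projective cofibrations, but we do not assume that the projective model structure exists.

Fix a set $S$ of colours, and let $\Sigma$ be the essentially small groupoid of finite $S$-coloured sets. For $v\in\Sigma$ and an $S$-indexed family $Y$, put $Y^{\otimes v}=\bigotimes_{e\in v}Y(\text{colour of }e)$.

An $S$-coloured operad $O$ has an underlying *collection* $(v,s)\mapsto O(v;s)$, a functor on $\Sigma\times S$. Its unit is a map $\mathbf 1_S\to O$. Here $\mathbf 1_S(v;s)$ is the monoidal unit if $v$ is one point of colour $s$, and is initial otherwise. Write $\mathrm{Alg}$ for the category of $O$-algebras in $\mathbf V$. The operad $O$ is

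- *Σ-cofibrant* if $\mathbf 1_S\to O$ is a cofibration in $\mathbf V^{\Sigma\times S}$;
- *flat* if every $O(v;s)$ is flat;
- *admissible* if $\mathrm{Alg}$ has a model structure whose weak equivalences and fibrations are detected in $\mathbf V^S$.

If $O$ is flat, then $\gamma O$ is an associative algebra for the composition product of collections in $\mathcal V$ constructed in [H2]. Regard $\mathcal V^S$ as the collections concentrated in arity zero. Collections then act on $\mathcal V^S$ from the right by
$$(Y\odot P)(s)=\operatorname*{colim}_{v\in\Sigma}\,P(v;s)\otimes Y^{\otimes v}.\tag{1}$$
By definition, $\mathrm{Alg}_{\gamma O}(\mathcal V)$ is the ∞-category of right $\gamma O$-modules in $\mathcal V^S$.

Let $\mathrm{Alg}^\flat\subseteq \mathrm{Alg}$ consist of the algebras with flat underlying objects. Applying $\gamma$ defines the comparison functor
$$\Phi\colon\mathrm{Alg}^\flat\to\mathrm{Alg}_{\gamma O}(\mathcal V).$$
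The underlying object of $\Phi A$ is $\gamma A$, and its action is given by the image under $\gamma$ of the cocone $O(v;s)\otimes A^{\otimes v}\to A(s)$. These definitions are all that we take from [H1].

**Theorem** (Haugseng [H1, Theorems 1.1 and 4.10]). *If $O$ is flat, Σ-cofibrant and admissible, then both functors*
$$\mathrm{Alg}[W^{-1}]\longleftarrow \mathrm{Alg}^\flat[W^{-1}]\xrightarrow{\ \Phi\ }\mathrm{Alg}_{\gamma O}(\mathcal V)$$
*are equivalences of ∞-categories.*

If the unit is cofibrant, a Σ-cofibrant operad is automatically flat, and this gives Theorem 1.1 of [H1]. Section 5 deduces the wording of Theorem 4.10, which uses cofibrant algebras. The separate result of [H1] on endomorphism ∞-operads is not our subject.

### Previous proofs

Lurie proved rectification for associative and commutative algebras using the Barr–Beck theorem [HA]. Hinich treated topological operads acting on chain complexes [Hin], and Pavlov and Scholbach treated simplicial operads [PS]. Haugseng obtained the theorem above, and White and Yau extended it to semi-model structures [WY2].

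The difficulty lies in showing that the forgetful functor preserves geometric realizations. Haugseng imports this from [PS, Proposition 7.9], cited in [H1] as 7.8. He also imports [PS, Proposition 6.2], on the underlying objects of cofibrant algebras. The simplest route to these results that I know has three parts.

1. Compute homotopy colimits in the projective model structure on diagrams of algebras, after reducing to index categories with finite coproducts.
2. Present a cofibrant diagram as a retract of a transfinite cell complex.
3. Follow its enveloping operad through every cell attachment, by constructing a filtration and identifying its stages as pushouts. The filtration is indexed by marked trees [Sp; BM; PS, Proposition 5.2], or is built from punctured cubes [EM; Har; WY1].

Marc's 2026 equivariant extension [Ma] follows the same route.

### What is new

We do not need to understand cofibrant algebras. It is enough to have *one* functorial resolution whose *underlying* diagram is cofibrant (Proposition 4). This changes each of the three parts.

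1. No model structure on diagrams of algebras is used.
2. The resolution is a countable sequence built with the factorizations of $\mathbf V$. It converges by an interleaving argument, so there is no small object argument and no transfinite induction.
3. Each step adjoins constants to an operad. We solve its lifting problem directly from generators and relations (Lemma 3), without constructing a filtration or computing a pushout of algebras.

Several ingredients are borrowed. The use of Barr–Beck is Lurie's. The passage to index categories with finite coproducts comes from the proof of [PS, Proposition 7.9], for a repair of which the authors thank Harpaz, Nuiten and Prasma. The operad in Lemma 3 is an instance of an enveloping operad, and the punctured cube in its proof is the one found in [EM; Har]. Deriving an adjunction by a resolution instead of a model structure is the method of [DHKS].

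## 2. General facts

We use five standard facts. None concerns operad algebras in a model category.

**(F1) Localization.** Natural transformations between functors that preserve weak equivalences descend to localizations, by the universal property. Hence adjunctions between such functors descend, with their units.

Suppose also that $Q\to\mathrm{id}$ is a natural weak equivalence on $\mathbf C$, and that $Q$ lands in a full subcategory $\mathbf C'$. Then $\mathbf C'[W^{-1}]\simeq\mathbf C[W^{-1}]$, with inverse induced by $Q$. (All our weak equivalences satisfy two-out-of-three.)

**(F2) Model categories.** Let $\mathbf M$ be a model category. A map of $\mathbf M$ is inverted in $\mathbf M[W^{-1}]$ only if it is a weak equivalence. The ∞-category $\mathbf M[W^{-1}]$ is cocomplete, and for every small category $J$ the functor
$$\mathbf M^J[W^{-1}]\to\mathrm{Fun}(J,\mathbf M[W^{-1}])$$
is an equivalence [C, §7.7 and Theorem 7.9.8]. Quillen adjunctions induce adjunctions of localizations [MG].

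**(F3) Homotopy colimits.** If $D\in\mathbf V^J$ is cofibrant, then its values and its colimit are cofibrant, and $\gamma$ sends its colimit cone to a colimit cone. An example is a sequence of cofibrations starting at a cofibrant object.

This is usually stated for cofibrantly generated $\mathbf V$, so we include the general argument. The right adjoints of evaluation and of $\operatorname{colim}$ preserve trivial fibrations, which gives the cofibrancy claims.

For $Z\in\mathbf V$, choose a Reedy fibrant simplicial resolution $Z_\bullet$. On cofibrant objects, $\mathrm{Hom}(-,Z_\bullet)$ models $\mathrm{Map}(\gamma-,\gamma Z)$, and the cotensor $K\mapsto Z^K$ sends anodyne maps to trivial fibrations [DK; Ho, §5.4]. An objectwise anodyne map $K\to K'$ of $J^{\mathrm{op}}$-diagrams therefore gives a trivial fibration $Z^{K'}\to Z^K$, against which $D$ lifts. So $\mathrm{Hom}(D,Z_\bullet)$ is injectively fibrant, and its limit $\mathrm{Hom}(\operatorname{colim}D,Z_\bullet)$ is its homotopy limit, as required.

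**(F4) Barr–Beck** [HA, 4.7.3.5 and 4.7.3.16]. Let $\mathcal A$ and $\mathcal A'$ have geometric realizations. Let $U\colon\mathcal A\to\mathcal X$ and $U'\colon\mathcal A'\to\mathcal X$ be conservative, preserve realizations, and have left adjoints $F$ and $F'$. Then a functor $\Phi\colon\mathcal A\to\mathcal A'$ over $\mathcal X$ is an equivalence if the canonical map $F'\to\Phi F$ is one.

**(F5) Modules** [HA, 4.2.3.2, 4.2.3.5 and 4.2.4.8]. Let $R$ be an associative algebra in a monoidal ∞-category acting on $\mathcal X$ from the right. The forgetful functor $\mathrm{RMod}_R(\mathcal X)\to\mathcal X$ is conservative and has left adjoint $Y\mapsto Y\odot R$. If $\mathcal X$ has realizations and $-\odot R$ preserves them, then $\mathrm{RMod}_R(\mathcal X)$ has realizations and the forgetful functor preserves them.

## 3. The resolution

Fix a small category $I$ with finite coproducts, including an initial object. Give $\mathbf C=\mathbf V^I$ the objectwise tensor product. Cofibrations in $\mathbf C^J=\mathbf V^{I\times J}$ are defined by lifting, as in Section 1. We write $f\mathbin\square j$ for the pushout product.

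Tensor products commute with sifted colimits in all variables at once. So sifted colimits of operads and of algebras are computed on underlying objects. This applies to reflexive coequalizers, sequential colimits and $I$-indexed colimits.

### Two observations on pushout products

**Lemma 1.** *Let $G$ be a small groupoid and let $f,j$ be maps in $\mathbf C^G$. If $f$ is a cofibration and each $j(g)$ is a cofibration in $\mathbf C$, then $f\mathbin\square j$ is a cofibration.*

*Proof.* Write $\langle j,p\rangle$ for the pullback hom, so that $f\mathbin\square j$ lifts against $p$ exactly when $f$ lifts against $\langle j,p\rangle$. We show that $\langle j,p\rangle$ is a trivial fibration whenever $p$ is one. Internal homs over a groupoid are computed objectwise, so we may assume that $G$ is a point.

Let $L_bX=I(b,-)\cdot X$ be the left adjoint of evaluation at $b\in I$. The trivial fibrations of $\mathbf C$ are the maps with the right lifting property against all $L_bh$, where $h$ is a cofibration of $\mathbf V$. Since $I(b,-)\times I(c,-)\cong I(b\sqcup c,-)$, we have
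$$L_bh\mathbin\square L_ch'\cong L_{b\sqcup c}(h\mathbin\square h').$$
Hence $\langle L_ch',p\rangle$ is a trivial fibration for every cofibration $h'$, and $j$ lifts against it. By symmetry, every such $L_ch'$ lifts against $\langle j,p\rangle$. ∎

Let $i\colon X\to Y$ be a map in $\mathbf C^S$ and let $v\in\Sigma$ be nonempty. The pushout product of the components of $i$ indexed by $v$ is
$$i^{\square v}\colon\ \partial_v=\operatorname*{colim}_{\emptyset\ne w\subseteq v}X^{\otimes w}\otimes Y^{\otimes(v\setminus w)}\longrightarrow Y^{\otimes v}.$$
Let $G_n\subseteq\Sigma\times\Sigma\times S$ be the groupoid of triples $(u,v,s)$ with $|v|=n$.

**Lemma 2.** *Let $P$ be a Σ-cofibrant operad in $\mathbf C$, let $i$ be a cofibration, and let $n\ge1$. Then $P(u\sqcup v;s)\otimes i^{\square v}$ is a cofibration in $\mathbf C^{G_n}$.*

*Proof.* The functor $(u,v,s)\mapsto(u\sqcup v,s)$ is a faithful functor of groupoids. Right Kan extension along it is therefore given by products, and preserves trivial fibrations. So restriction preserves cofibrations, and
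$$\eta\colon\mathbf 1_S(u\sqcup v;s)\to P(u\sqcup v;s)$$
is a cofibration in $\mathbf C^{G_n}$. By Lemma 1, each $i^{\square v}$ is a cofibration in $\mathbf C$, and $\eta\mathbin\square i^{\square v}$ is a cofibration in $\mathbf C^{G_n}$.

The map in the statement is a pushout of $\mathbf 1_S(u\sqcup v;s)\otimes i^{\square v}$ followed by $\eta\mathbin\square i^{\square v}$. The map $\mathbf 1_S(u\sqcup v;s)\otimes i^{\square v}$ is the identity of the initial object unless $u=\emptyset$ and $v$ is one point of colour $s$. Such triples have no nontrivial automorphisms, and there the map is $i(s)$. So it too is a cofibration. ∎

### Adjoining constants

For an operad $P$ in $\mathbf C$, write $P_0=P(\emptyset;-)$ for its constants. For $Z\in\mathbf C^S$, put
$$P[Z](u;s)=\operatorname*{colim}_{v\in\Sigma}\,P(u\sqcup v;s)\otimes Z^{\otimes v}.$$
This is an operad: compose in $P$ and carry the labels from $Z$ along. An operad map $P[Z]\to R$ is the same as an operad map $P\to R$ together with a map $Z\to R_0$. The unique extension substitutes the labels into the inputs $v$.

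Given maps $\alpha\colon X\to P_0$ and $i\colon X\to Y$ in $\mathbf C^S$, define $P'$ by the reflexive coequalizer
$$P[X\sqcup Y]\rightrightarrows P[Y]\longrightarrow P'.\tag{2}$$
Both maps are the identity on $P$ and $Y$. On $X$, one is $i$ and the other is $\alpha$. Thus a $P'$-algebra is a $P$-algebra $A$ with a map $Y\to A$ extending $X\to P_0\to A$.

**Lemma 3.** *If $P$ is Σ-cofibrant and $i$ is a cofibration, then $P\to P'$ is a cofibration of collections. In particular, $P'$ is Σ-cofibrant.*

*Proof.* For $w\subseteq v$ there are two maps out of $P(u\sqcup v;s)\otimes X^{\otimes w}\otimes Y^{\otimes(v\setminus w)}$. The map $i_w$ applies $i$ to the factors indexed by $w$. The map $\alpha_w$ applies $\alpha$ to them and substitutes the resulting constants into the inputs $w$.

The coequalizer (2) is computed in collections. Expanding $(X\sqcup Y)^{\otimes v}$, we see that a map of collections $P'\to M$ is a family
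$$f_v\colon P(u\sqcup v;s)\otimes Y^{\otimes v}\to M(u;s),$$
natural in $(u,v,s)$, such that
$$f_v\circ i_w=f_{v\setminus w}\circ\alpha_w\qquad\text{for all }w\subseteq v.\tag{3}$$
Its restriction to $P$ is $f_\emptyset$.

Consider a lifting problem against a trivial fibration $p\colon M\to N$. We are given $f_\emptyset\colon P\to M$ and a family $(g_v)$ describing a map $P'\to N$, with $pf_\emptyset=g_\emptyset$. We construct natural maps $f_v$ satisfying (3) and $pf_v=g_v$, by induction on $n=|v|$.

Let $n\ge 1$. For nonempty $w$, the right side of (3) is already defined. These maps are compatible. Indeed, for $\emptyset\neq w\subseteq w'$, the induction hypothesis and associativity in $P$ give
$$f_{v\setminus w}\,\alpha_w\,i_{w'\setminus w}
=f_{v\setminus w}\,i_{w'\setminus w}\,\alpha_w
=f_{v\setminus w'}\,\alpha_{w'\setminus w}\,\alpha_w
=f_{v\setminus w'}\,\alpha_{w'}.$$
They therefore assemble into the top map of a square in $\mathbf C^{G_n}$:
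$$\begin{array}{ccc}
P(u\sqcup v;s)\otimes\partial_v&\longrightarrow&M(u;s)\\
\downarrow&&\ \ \downarrow{\scriptstyle p}\\
P(u\sqcup v;s)\otimes Y^{\otimes v}&\xrightarrow{\ g_v\ }&N(u;s).
\end{array}$$
The square commutes because $g$ satisfies (3). By Lemma 2 it has a lift, which we take as $f_v$. The upper triangle is (3), and the lower triangle is $pf_v=g_v$. ∎

### Iteration

**Proposition 4.** *Let $O$ be a Σ-cofibrant operad in $\mathbf V$. There are a functor $Q\colon\mathrm{Alg}^I\to\mathrm{Alg}^I$ and a natural objectwise weak equivalence $QA\to A$ such that the underlying diagram of $QA$ is cofibrant in $\mathbf V^{I\times S}$.*

*Proof.* Let $P^0$ be the constant operad $O$ in $\mathbf C$, so that $\mathrm{Alg}^I$ is the category of $P^0$-algebras. It is Σ-cofibrant, because the constant diagram functor is left adjoint to evaluation at the initial object of $I$.

Let $\rho\colon\mathbf V^{I\times S}\to\mathbf V^{\operatorname{ob}I\times S}$ be the restriction functor. Its left adjoint $L$ sends objectwise cofibrations to cofibrations.

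Given $A$, we construct Σ-cofibrant operads $P^0\to P^1\to\cdots$ acting compatibly on $A$. Suppose $P^k$ is defined. Its constants $B^k=P^k_0$ form a $P^0$-algebra, and the action gives an algebra map $B^k\to A$. Use the functorial factorization of $\mathbf V$ to write
$$\rho B^k\longrightarrow Y^k\longrightarrow\rho A$$
as an objectwise cofibration followed by a trivial fibration.

Let $P^{k+1}$ be the operad (2) formed from $P^k$, the counit $L\rho B^k\to B^k$, and the cofibration $L\rho B^k\to LY^k$. It is Σ-cofibrant by Lemma 3. The map $LY^k\to A$ extends the action on $A$ to $P^{k+1}$.

Put $QA=\operatorname{colim}_kB^k$. The diagram $B^0$ is cofibrant, because $\mathbf 1_S$ is initial in arity zero. Each $B^k\to B^{k+1}$ is a cofibration, by Lemma 3 in arity zero. So the underlying diagram of $QA$ is cofibrant.

The new constants give maps $Y^k\to\rho B^{k+1}$. By (2), the map $\rho B^k\to\rho B^{k+1}$ is the composite through $Y^k$. We thus have a sequence over $\rho A$:
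$$\rho B^0\to Y^0\to\rho B^1\to Y^1\to\cdots.$$
Evaluate at any object of $I\times S$. Then
$$\gamma QA\ \simeq\ \operatorname*{colim}_k\gamma B^k\ \simeq\ \operatorname*{colim}_k\gamma Y^k\ \simeq\ \gamma A.$$
The first equivalence is (F3), since evaluation preserves cofibrations. The second holds because both subsequences are cofinal. The third holds because every $Y^k\to\rho A$ is a weak equivalence. All three lie over $\gamma A$, so $QA\to A$ is an objectwise weak equivalence.

Finally, a map $A\to A'$ inductively induces maps of the $B^k$, of the factorizations $Y^k$, and of the operads $P^{k+1}$, compatibly with the actions. So $Q$ is a functor and $QA\to A$ is natural. ∎

## 4. Proof of the theorem

Put $\mathcal A=\mathrm{Alg}[W^{-1}]$ and $\mathcal A'=\mathrm{Alg}_{\gamma O}(\mathcal V)$. Let $U$ and $U'$ be their forgetful functors to $\mathcal V^S$.

Let $\mathrm{Alg}^u\subseteq\mathrm{Alg}^\flat$ consist of the algebras with cofibrant underlying objects. Proposition 4 with $I$ a point, together with (F1), gives
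$$\mathrm{Alg}^u[W^{-1}]\simeq\mathrm{Alg}^\flat[W^{-1}]\simeq\mathcal A.$$
This proves the first equivalence. Since $U'$ is conservative by (F5), $\Phi$ inverts weak equivalences and induces a functor $\mathcal A\to\mathcal A'$ over $\mathcal V^S$. We check the hypotheses of (F4).

**Step 1: formal properties.** Tensoring with a cofibrant object is left Quillen, so the tensor product of $\mathcal V$ preserves colimits in each variable. Since $\Delta^{\mathrm{op}}$ is sifted, formula (1) shows that $-\odot\gamma O$ preserves realizations. By (F5), $\mathcal A'$ has realizations, $U'$ preserves them, and $U'$ has the left adjoint $F'=-\odot\gamma O$.

By (F2) with $J=[1]$, every arrow of $\mathcal A$ is equivalent to the image of a strict algebra map. If $U$ inverts the arrow, that map is a weak equivalence. So $U$ is conservative.

**Step 2: free algebras.** Let $Y\in\mathbf V^S$ be cofibrant. The strict free algebra is
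$$FY(s)=\operatorname*{colim}_{v\in\Sigma}\,O(v;s)\otimes Y^{\otimes v}.$$
This $\Sigma$-diagram is cofibrant. For $v=\emptyset$, its value is the cofibrant object $O(\emptyset;s)$. For $v\ne\emptyset$, apply Lemma 2 with $I$ a point, $X$ initial and $u=\emptyset$.

By (F3), $FY$ lies in $\mathrm{Alg}^u$. Since $\gamma$ is symmetric monoidal on flat objects, (F3) also shows that the map
$$\gamma Y\odot\gamma O\longrightarrow\gamma FY\tag{4}$$
given by the strict colimit cone is an equivalence. In particular, $F$ preserves weak equivalences between cofibrant objects. By (F1) and (F2), the free–forgetful adjunction between the cofibrant objects of $\mathbf V^S$ and $\mathrm{Alg}^u$ descends to an adjunction $F\dashv U$ between $\mathcal V^S$ and $\mathcal A$.

The canonical map $F'\gamma Y\to\Phi FY$ applies the unit $Y\to FY$ to every input and then acts by $O$. These composites form the strict colimit cone, so its underlying map is (4). Hence $F'\to\Phi F$ is an equivalence.

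**Step 3: colimits over a small category $I$ with finite coproducts.** Call $D\in\mathrm{Alg}^I$ *good* if, in each colour, $\gamma$ sends the colimit cone of its underlying diagram to a colimit cone. Every $QD$ is good, by Proposition 4 and (F3). Constant diagrams are good, because $I$ has an initial object and is therefore weakly contractible.

The usual adjunction thus restricts to
$$\operatorname{colim}\colon\mathrm{Good}\rightleftarrows\mathrm{Alg}\colon\mathrm{const}.$$
Both functors preserve weak equivalences. For $\operatorname{colim}$ this follows from goodness, since $I$-indexed colimits of algebras are computed in $\mathbf V^S$. By Proposition 4, (F1) and (F2),
$$\mathrm{Good}[W^{-1}]\simeq\mathrm{Alg}^I[W^{-1}]\simeq\mathrm{Fun}(I,\mathcal A).$$

So the adjunction descends and gives a left adjoint to the diagonal $\mathcal A\to\mathrm{Fun}(I,\mathcal A)$. Its unit at a good diagram is the image of the strict colimit cone. That cone is therefore a colimit cone in $\mathcal A$, and $U$ preserves it by the definition of goodness. Every diagram $I\to\mathcal A$ is equivalent to a good one. Hence $\mathcal A$ has $I$-indexed colimits and $U$ preserves them.

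**Step 4: geometric realizations.** Let $\iota\colon\Delta^{\mathrm{op}}\to I$ be the free completion under finite coproducts. An object of $I$ is a finite list $x=([n_1],\dots,[n_r])$ with $r\ge0$. The comma category $x\downarrow\iota$ is the opposite of the category of simplices of $\Delta^{n_1}\times\dots\times\Delta^{n_r}$, so it is weakly contractible. Hence $\iota$ is cofinal [HTT, 4.1.3.1].

By (F2), every simplicial object of $\mathcal A$ comes from a simplicial algebra. This extends along $\iota$ by taking coproducts in $\mathrm{Alg}$. By Step 3 and cofinality, its realization exists in $\mathcal A$ and is preserved by $U$.

All hypotheses of (F4) hold, so $\Phi$ is an equivalence. ∎

Admissibility was used only to apply (F2) to $\mathrm{Alg}$.

## 5. The formulation with cofibrant algebras

Theorem 4.10 of [H1] concerns the restriction of $\Phi$ to the category $\mathrm{Alg}^c$ of cofibrant algebras. Cofibrant replacement and (F1) give $\mathrm{Alg}^c[W^{-1}]\simeq\mathcal A$. So the theorem shows, for every $\mathbf V$, that
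$$\Phi Q\colon\mathrm{Alg}^c[W^{-1}]\to\mathrm{Alg}_{\gamma O}(\mathcal V)$$
is an equivalence. The restriction of $\Phi$ itself is defined when cofibrant algebras have flat underlying objects. In that case $Q\to\mathrm{id}$ identifies it with $\Phi Q$, which gives Theorem 4.10 as stated.

To define that restriction, [H1] quotes from [PS] that cofibrant algebras have cofibrant underlying objects. Our proof did not use this fact. In its usual setting, where $\mathbf V$ is cofibrantly generated, it also follows from our construction.

Choose a regular cardinal $\kappa$ such that maps from the domains of the generating cofibrations into the colimit of a $\kappa$-sequence of cofibrations factor through some stage [Ho, 2.1.16]. Continue the sequence $P^k$ of Proposition 4, with $I$ a point, up to $\kappa$, taking colimits at limit ordinals. By Lemma 3, $B^\kappa$ has cofibrant underlying objects.

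A lifting problem for a generating cofibration against $B^\kappa\to A$ factors through some $B^k$, and is then solved in $Y^k$. So $B^\kappa\to A$ is a trivial fibration. If $A$ is a cofibrant algebra, it is a retract of $B^\kappa$, and its underlying objects are cofibrant.

## References

- [BM] C. Berger and I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003).
- [C] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [DHKS] W. Dwyer, P. Hirschhorn, D. Kan and J. Smith, *Homotopy Limit Functors on Model Categories and Homotopical Categories*, AMS, 2004.
- [DK] W. Dwyer and D. Kan, *Function complexes in homotopical algebra*, Topology 19 (1980).
- [EM] A. Elmendorf and M. Mandell, *Rings, modules, and algebras in infinite loop space theory*, Adv. Math. 205 (2006).
- [Har] J. Harper, *Homotopy theory of modules over operads and non-Σ operads in monoidal model categories*, J. Pure Appl. Algebra 214 (2010).
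- [H1] R. Haugseng, *Algebras for enriched ∞-operads*, arXiv preprint, 2019.
- [H2] R. Haugseng, *∞-Operads via symmetric sequences*, Math. Z. 301 (2022); arXiv:1708.09632.
- [Hin] V. Hinich, *Rectification of algebras and modules*, Doc. Math. 20 (2015).
- [Ho] M. Hovey, *Model Categories*, AMS, 1999.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [Ma] G. Marc, *On sifted homotopy colimits of algebras over an $N_\infty$-operad*, arXiv:2604.00734.
- [MG] A. Mazel-Gee, *Quillen adjunctions induce adjunctions of quasicategories*, New York J. Math. 22 (2016).
- [PS] D. Pavlov and J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018); arXiv:1410.5675v4.
- [Sp] M. Spitzweck, *Operads, algebras and modules in general model categories*, arXiv:math/0101102.
- [WY1] D. White and D. Yau, *Bousfield localization and algebras over colored operads*, arXiv:1503.06720.
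- [WY2] D. White and D. Yau, *Smith ideals of operadic algebras in monoidal model categories*, arXiv:1703.05377.
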